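\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sparse Semi-Oblivious Routing without Random Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In semi-oblivious routing, a few candidate paths are fixed for each pair of vertices before the demand is known, and only the sending rates are adapted afterwards. It is known that a few randomly sampled paths are competitive against all demands. The proof takes a union bound over exponentially many demands, and it does not give an efficient deterministic way to find the paths.

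In this paper we give three deterministic polynomial-time schemes. On the $n$-vertex hypercube, $(\log n)^{O(\log\log n)}$ explicit paths per pair route every permutation fractionally with constant congestion. On every undirected graph, the same number of paths gives a polylogarithmic competitive ratio. Finally, for every $\theta>0$, a constant number of paths per pair gives ratio $O(n^{\theta})$ on every undirected graph. The last two results hold for $\bits$-demands, and extend to all demands when each pair is allowed as many additional paths as its minimum cut. We do not obtain polylogarithmic sparsity and a polylogarithmic ratio at the same time.
\end{abstract}

\section{Introduction}

Choosing routes before the traffic is known is one of the oldest load balancing problems in networks. If each pair of vertices has a single fixed path, then on any $n$-vertex graph of maximum degree $\Delta$ some permutation causes congestion $\Omega(\sqrt n/\Delta)$ \cite{BH,KKT}. Valiant and Brebner \cite{VB} avoided this bound on the hypercube by sending each packet through a random intermediate vertex. R\"acke \cite{R02,R08} then showed that every undirected graph has a randomized oblivious routing with competitive ratio $O(\log n)$. Such routings must use many paths, since with $\alpha$ paths per pair and fixed rates the lower bound drops only by a factor of $\alpha$.

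Hajiaghayi, Kleinberg and Leighton \cite{HKL} introduced \emph{semi-oblivious} routing, in which the paths are fixed but the rates may depend on the demand. Kumar et al.\ \cite{SMORE} found that a handful of paths per pair works well in traffic engineering. Zuzic, Haeupler and Roeyskoe \cite{ZHR} explained this by a network analogue of the power of $d$ choices \cite{ABKU}. They proved that, on $\bits$-demands, $\alpha$ independent samples from an oblivious routing are $n^{O(1/\alpha)}$-competitive for constant $\alpha$, and that $O(\log n/\log\log n)$ samples are $O(\log^3n/\log\log n)$-competitive. They also showed that these numbers of paths are optimal up to constant factors. Haeupler et al.\ \cite{HPRSZ} used such path systems to prove the existence of competitive deterministic local routing rules.

These path systems need no randomness once they are installed, but they are found by random sampling. The analysis in \cite{ZHR} takes a union bound over exponentially many demands, so the method of conditional expectations does not directly apply. This leaves the following problem open.
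\begin{quote}
\emph{Can a sparse and competitive semi-oblivious routing be constructed deterministically in polynomial time?}
\end{quote}
Keeping all the paths of a polynomial-time oblivious routing \cite{HHR,R08} gives polynomial sparsity. To our knowledge, no deterministic polynomial-time construction with sparsity and ratio both $n^{o(1)}$ was known, even for the hypercube.

\textbf{\textit{Overview of Results:}} We describe and analyze three deterministic schemes. Write $\alpha_n=(\log n)^{O(\log\log n)}$.
\begin{itemize}
\item The first scheme uses $\alpha_n$ paths per pair on the hypercube. It routes every permutation fractionally with congestion at most $16$ (Theorem \ref{thm:first}).
\item The second scheme uses $\alpha_n$ paths per pair on any graph. It is $O(\log^4n\log\log n)$-competitive on $\bits$-demands (Theorem \ref{thm:second}).
\item The third scheme uses a constant number of paths per pair on any graph. It is $O(n^\theta)$-competitive on $\bits$-demands, for any prescribed $\theta>0$ (Theorem \ref{thm:third}).
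\end{itemize}
The last two schemes also have versions for arbitrary demands. The third scheme derandomizes the statement that constantly many paths achieve any polynomial ratio. The second falls short of the randomized sparsity by a factor $O(\log\log n)$ in the exponent.

All three schemes send a packet along a fixed route of ``wide'' nodes, as in a fat-tree \cite{Lei}. At a node of width $2^i$, the first $i$ bits of a hash of the source and destination select the position. The candidate paths correspond to the seeds of the hash function. We construct hash functions with few seeds all of whose prefixes spread every set of packets, and a minimax argument turns this property into sending rates. Extractors with a prefix property were considered by Musatov, Romashchenko and Shen \cite{MRS}. The idea of embedding hypercube-like networks into the clusters of a hierarchical decomposition appears in the work of R\"acke and Schmid \cite{RS}.

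\subsection{Definitions and Tools}

We follow the conventions of \cite{ZHR}. The graph $G=(V,E)$ is connected and undirected, with $n$ vertices and $n^{O(1)}$ edges. Capacities are represented by parallel edges. We write $\partial S$ for the set of edges leaving $S$, and $\cut(s,t)$ for the size of a minimum $s$--$t$ cut. Logarithms are to base $2$.

A \emph{demand} $f$ assigns a nonnegative number to each ordered pair of distinct vertices. Let $f(S)$ be the total demand of the pairs separated by $S$, and let $\opt(f)$ be the least congestion of a fractional routing of $f$. Clearly
\begin{equation}\label{eq:cut}
f(S)\le \opt(f)\,|\partial S|,\qquad f(s,t)\le\opt(f)\,\cut(s,t).
\end{equation}
A \emph{path system} gives a set of $s$--$t$ paths for each pair $(s,t)$. It is \emph{$\alpha$-sparse} if each set has at most $\alpha$ paths, and \emph{$(\alpha+\cut)$-sparse} if each has at most $\alpha+\cut(s,t)$. It is \emph{$\beta$-competitive} if every demand $f$ can be routed fractionally on its paths with congestion at most $\beta\,\opt(f)$. It is \emph{$\beta$-competitive on $\bits$-demands} if every $\bits$-valued demand can be routed integrally on its paths within a factor $\beta$ of the integral optimum. For arbitrary demands, a dependence of the sparsity on $\cut(s,t)$ is unavoidable \cite{ZHR}.

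We use two results on routing.

\begin{thm}[Harrelson, Hildrum and Rao \cite{HHR}]\label{thm:hhr}
One can compute in deterministic polynomial time a laminar family of \emph{clusters}, of depth $O(\log n)$ and containing $V$ and all singletons, with the following property. If $f(S)\le|\partial S|$ for every cluster $S$, then $\opt(f)=O(\log^2n\log\log n)$.
\end{thm}

\begin{thm}[Raghavan \cite{Rag}]\label{thm:round}
Given a fractional routing of unit packets with congestion $c$, one can choose in deterministic polynomial time one of the paths used by each packet so that the congestion is $O(c+\log n)$.
\end{thm}

A random variable has \emph{min-entropy at least $k$} if each of its values has probability at most $2^{-k}$. Closeness of distributions refers to total variation distance, $\Ent$ denotes Shannon entropy, and $z_{\le i}$ denotes the first $i$ bits of $z$. A function is \emph{explicit} if it is computable in deterministic polynomial time. We use three results on pseudorandomness.

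\begin{thm}[Guruswami, Umans and Vadhan \cite{GUV}]\label{thm:guv}
\leavevmode
\begin{enumerate}[(a)]
\item Let $Q$ be an irreducible polynomial of degree $N$ over $\F_q$, and let $\lambda,M$ be positive integers. For a polynomial $g$ of degree less than $N$ and $y\in\F_q$, put $Z_j(g,y)=(g^{\lambda^{j-1}}\bmod Q)(y)$. If $S$ is a set of at most $\lambda^M$ such polynomials, then $(y,Z_1(g,y),\dots,Z_M(g,y))$ takes at least $(q-(N-1)(\lambda-1)M)|S|$ values on $S\times\F_q$.
\item There is a constant $c_0$ such that, whenever $0<\eta<1/2$ and $c_0\log(N/\eta)\le k\le N$, there is an explicit $\mathrm{Ext}:\bits^N\times\bits^d\to\bits^{\lfloor k/2\rfloor}$ with $d\le c_0\log(N/\eta)$ and the following property. If $X$ has min-entropy at least $k$ and $Y$ is an independent uniform seed, then $(Y,\mathrm{Ext}(X,Y))$ is $\eta$-close to uniform.
\end{enumerate}
\end{thm}

\begin{thm}[Barak et al.\ \cite{BKSSW}, Zuckerman \cite{Zuc}]\label{thm:somewhere}
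For every constant $\gamma>0$ there are a constant $r$ and an explicit map from $\bits^N$ to $r$ blocks of $b'=\Omega(N)$ bits with the following property. If the input has min-entropy at least $\gamma N$, then the output is $2^{-\Omega(N)}$-close to a mixture of distributions, in each of which some block has min-entropy at least $(1-\gamma)b'$.
\end{thm}

\begin{thm}[Dvir, Kopparty, Saraf and Sudan \cite{DKSS}]\label{thm:merger}
Let $0<\gamma<1$ and $q=2^{d_0}\ge(2r/\gamma)^{1/\gamma}$, and let $d_0$ divide $b$. Let $c_1,\dots,c_r$ be the Lagrange basis polynomials of $r$ distinct points of $\F_q$. Let $Z_1,\dots,Z_r$ be arbitrarily correlated random vectors in $\F_q^{b/d_0}$, one of which is uniform, and let $Y\in\F_q$ be uniform and independent of them. Then $\sum_jc_j(Y)Z_j$ is $\gamma$-close to having min-entropy at least $(1-\gamma)b$.
\end{thm}

We also use the following standard facts.
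\begin{enumerate}[(F1)]
\item Let $X$ have min-entropy at least $k$, let $Y$ be independent of $X$, and let $W$ be an $a$-bit function of $(X,Y)$. With probability at least $1-\eta$ over $(Y,W)$, the conditional min-entropy of $X$ is at least $k-a-\log(1/\eta)$.
\item For an integer $k$, a distribution of min-entropy at least $k$ is a mixture of uniform distributions on sets of size $2^k$.
\item The entropies of two $\tau$-close distributions on $\bits^b$ differ by at most $\tau b+1$.
\end{enumerate}

\section{The First Scheme: Model}

Let $G$ be the hypercube on $\bits^k$, so that $n=2^k$. Let $N=2k$, and let $h:\bits^N\times\mathcal Y\to\bits^N$ be a hash function with a finite seed set $\mathcal Y$, to be specified later. The pair $(s,t)$ receives one path for each $y\in\mathcal Y$. Put $w=h((s,t),y)_{\le k}$. The path goes from $s$ to $w$ by correcting bits in the order $1,\dots,k$, and then from $w$ to $t$ by correcting bits in the order $k,\dots,1$. Here and below we remove loops from walks, which never increases congestion.

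\subsection{Model Setup}

We analyze all three schemes in one allocation model. There is a finite set of \emph{nodes}. Node $u$ has an integer \emph{level} $i(u)\in[0,N]$ and consists of $2^{i(u)}$ \emph{bins} $(u,z)$, indexed by $z\in\bits^{i(u)}$. There is a set of \emph{keys} in $\bits^N$, and each key $p$ has a set of nodes $\pi(p)$, called its \emph{route}. Under seed $y$, key $p$ occupies the bin $(u,h(p,y)_{\le i(u)})$ of every node $u\in\pi(p)$.

A nonnegative weight function $\omega$ on the keys is \emph{feasible} if
\[
\sum_{p:\,u\in\pi(p)}\omega(p)\le 2^{i(u)}\qquad\text{for every node }u.
\]
An \emph{allocation} splits the weight of each key among the seeds. The \emph{load} of a bin is the total weight occupying it.

\begin{defn}
A \emph{$(\kappa,\nu)$-cover} is a family of nonempty sets of nodes, called \emph{segments}, such that each route is a union of at most $\kappa$ segments and each node lies in at most $\nu$ segments.
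\end{defn}

\begin{defn}
The function $h$ is \emph{$(A,\Gamma,\eps)$-balanced} if, for every $0\le i\le N$, every $B\subseteq\bits^i$, and every $\omega:\bits^N\to[0,A]$ of total weight at most $2^i$,
\begin{equation}\label{eq:bal}
\sum_p\omega(p)\Big(\Pr_{y\in\mathcal Y}[h(p,y)_{\le i}\in B]-\eps\Big)^+\le\Gamma|B|.
\end{equation}
\end{defn}

Dividing $\omega$ by $c$ shows that an $(A,\Gamma,\eps)$-balanced function is $(cA,c\Gamma,\eps)$-balanced for every $c\ge1$.

\section{The First Scheme: Main Results}

\begin{thm}\label{thm:first}
There is an explicit $h$ for which the first scheme is $(\log n)^{O(\log\log n)}$-sparse and has the following property. Every demand in which each vertex sends at most one unit and receives at most one unit can be routed fractionally with congestion at most $16$. Each path has length at most $2\log n$ and is computable in time $(\log n)^{O(1)}$.
\end{thm}

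The proof has two parts. We first show that a balanced hash function admits a good allocation for every feasible weight. The main point is that one seed must serve all the nodes of a route. We then construct a balanced hash function by interleaving $O(\log N)$ extractor outputs at geometrically decreasing rates.

\subsection{Preliminary Results}

\begin{lemma}\label{lem:alloc}
Suppose that there is a $(\kappa,\nu)$-cover and that $h$ is $(A,\Gamma,1/(2\kappa))$-balanced. Then every feasible $\omega$ with values in $[0,A]$ has an allocation of maximum load at most $2\nu\Gamma$.
\end{lemma}

\begin{proof}
Let $\ell$ be a nonnegative function on the bins with sum $1$. Let $\ell(p,y)$ be its sum over the bins that $p$ occupies under seed $y$. By the minimax theorem, it suffices to show that for every such $\ell$,
\[
\sum_p\omega(p)\min_y\ell(p,y)\le2\nu\Gamma .
\]
Put $\eps=1/(2\kappa)$. By repeating every seed $2\kappa$ times, we may assume that $\eps|\mathcal Y|$ is an integer. For each key $p$, fix a family $\mathcal I_p$ of at most $\kappa$ segments whose union is $\pi(p)$.

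For a segment $I$, let $j(I)$ be the least level in $I$. For $z\in\bits^{j(I)}$, let $\ell_I(z)$ be the sum of $\ell(u,z')$ over all $u\in I$ and all $z'$ that have $z$ as a prefix. Put $\xi_{p,I}(y)=\ell_I(h(p,y)_{\le j(I)})$. Then
\[
\ell(p,y)\le\sum_{I\in\mathcal I_p}\xi_{p,I}(y).
\]

For $I\in\mathcal I_p$, let $\mathcal Y_{p,I}$ be obtained from $\mathcal Y$ by deleting $\eps|\mathcal Y|$ seeds with the largest values of $\xi_{p,I}$. At least half of the seeds belong to all of the sets $\mathcal Y_{p,I}$, $I\in\mathcal I_p$. Averaging over those seeds gives
\begin{align*}
\min_y\ell(p,y)&\le2\sum_{I\in\mathcal I_p}\E_y\big[\xi_{p,I}(y)\,\mathbf 1\{y\in\mathcal Y_{p,I}\}\big]\\
&=2\sum_{I\in\mathcal I_p}\int_0^\infty\Big(\Pr_y[\xi_{p,I}(y)>\tau]-\eps\Big)^+d\tau .
\end{align*}

Fix a segment $I$. All keys $p$ with $I\in\mathcal I_p$ use a common node of level $j(I)$, so their total weight is at most $2^{j(I)}$. Applying \eqref{eq:bal} to $B_\tau=\{z:\ell_I(z)>\tau\}$, we obtain
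\[
\sum_{p:\,I\in\mathcal I_p}\omega(p)\int_0^\infty\Big(\Pr_y[\xi_{p,I}(y)>\tau]-\eps\Big)^+d\tau
\le\Gamma\int_0^\infty|B_\tau|\,d\tau=\Gamma\sum_z\ell_I(z).
\]
Each node lies in at most $\nu$ segments, so $\sum_I\sum_z\ell_I(z)\le\nu$. Summing over $I$ proves the lemma.
\end{proof}

From now on, $Y$ denotes a uniform seed independent of $X$.

\begin{lemma}\label{lem:criterion}
Let $A\ge1$ and $\Gamma\ge2$. Suppose that for every $0\le j\le N$, every $X$ of min-entropy at least $j-\log A$, and every $B\subseteq\bits^j$,
\begin{equation}\label{eq:crit}
\Pr[h(X,Y)_{\le j}\in B]\le\Gamma\,2^{-j-1}|B|+\eps .
\end{equation}
Then $h$ is $(A,\Gamma,\eps)$-balanced.
\end{lemma}

\begin{proof}
Take $i$, $\omega$ and a nonempty $B$ as in \eqref{eq:bal}. Set $\omega(p)=0$ for each key whose term vanishes, and let $\mu$ be the remaining total weight. If $\mu<1$, then \eqref{eq:bal} is immediate.

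Otherwise put $j=\lfloor\log\mu\rfloor\le i$, and let $X$ have distribution $\omega/\mu$. Its min-entropy is at least $j-\log A$. Apply \eqref{eq:crit} to the set of $j$-bit prefixes of the elements of $B$. The left side of \eqref{eq:bal} is then
\[
\mu\big(\Pr[h(X,Y)_{\le i}\in B]-\eps\big)\le\mu\,\Gamma\,2^{-j-1}|B|\le\Gamma|B|.\qedhere
\]
\end{proof}

The next lemma extracts a constant fraction of the entropy at all lengths simultaneously. Its proof is in the Appendix.

\begin{lemma}\label{lem:fraction}
Let $N\ge2$ and $0<\eta<1/2$. There are an integer $\sigma$ with $\log(1/\eta)\le\sigma=O(\log(N/\eta))$ and an explicit $F:\bits^N\times\bits^{O(\sigma)}\to\bits^N$ with the following property. For every $t\ge0$ and every $X$ of min-entropy at least $8t+8\sigma$, the pair $(Y,F(X,Y)_{\le t})$ is $(4\eta\log N)$-close to uniform.
\end{lemma}

To extract the rest of the entropy we use repeated extraction, due to Wigderson and Zuckerman \cite{WZ}. We interleave the outputs instead of concatenating them, so that their argument applies to every prefix.

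\begin{lemma}\label{lem:prefix}
Let $N\ge2$ and $0<\eps\le1/2$. There is an explicit $(A,2,\eps)$-balanced function with $D$ seeds, where
\[
\log D=O(\log N\cdot\log(N/\eps)),\qquad 1\le A\le D,\qquad D/A=(N/\eps)^{O(1)}.
\]
\end{lemma}

\begin{proof}
Let $R=\lceil8\ln N\rceil$ and $\eta=\eps/(5R\log N)$, and take $F$ and $\sigma$ from Lemma \ref{lem:fraction}.

Start with the list of positions $1,\dots,N+7$. In each of the rounds $r=1,\dots,R$, remove every eighth position of the current list. A round changes the length $a$ to $a-\lfloor a/8\rfloor$, and
\[
a-\lfloor a/8\rfloor-7\le\tfrac78(a-7).
\]
Since $(7/8)^RN<1$, exactly the positions $1,\dots,7$ remain at the end. Given $x$ and $y=(y_1,\dots,y_R)$, fill the positions removed in round $r$, from left to right, with the first bits of $F(x,y_r)$. Let $\Phi(x,y)\in\bits^N$ be the string in positions $8,\dots,N+7$.

Put $L=9\sigma+7$. We claim that if $X$ has min-entropy at least $j+L$, then
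\begin{equation}\label{eq:prefix}
(Y,\Phi(X,Y)_{\le j})\text{ is $\eps$-close to uniform.}
\end{equation}
Let $a_r$ be the number of positions among $1,\dots,j+7$ that are present at the start of round $r$. That round removes $t_r=\lfloor a_r/8\rfloor$ of them. Thus $\Phi(X,Y)_{\le j}$ is a fixed rearrangement of the bits of $W_1,\dots,W_R$, where $W_r=F(X,Y_r)_{\le t_r}$.

The strings $W_1,\dots,W_{r-1}$ have $j+7-a_r$ bits in total. Condition on these strings and their seeds. By (F1), except with probability $\eta$, the min-entropy of $X$ is then at least
\[
j+L-(j+7-a_r)-\sigma=a_r+8\sigma\ge8t_r+8\sigma .
\]
The seed $Y_r$ is still uniform and independent of $X$. By Lemma \ref{lem:fraction}, replacing $W_r$ by an independent uniform string changes the law of $(Y_1,W_1,\dots,Y_r,W_r)$ by at most $\eta+4\eta\log N$. Making these replacements for $r=R,\dots,1$ proves \eqref{eq:prefix}.

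Pad the seed, if necessary, so that its length $d$ is at least $L$. Let $h(x,y)$ consist of the first $N$ bits of the concatenation $(y,\Phi(x,y))$. Put $D=2^d$ and $A=2^{d-L}$. For $j\le d$, the string $h(X,Y)_{\le j}$ is uniform. For $j>d$, it is $\eps$-close to uniform by \eqref{eq:prefix} whenever $X$ has min-entropy at least $j-d+L=j-\log A$. Hence Lemma \ref{lem:criterion} applies with $\Gamma=2$. Finally, $d=O(R\sigma)$ and $D/A=2^L$.
\end{proof}

\subsection{Proof of the Main Theorem}

The keys are the pairs $(s,t)$, with weights $\omega(s,t)=f(s,t)\le1$. For $1\le i\le k$ and $a\in\bits^{k-i}$, create two nodes $(\uparrow,a)$ and $(\downarrow,a)$ of level $i$. In either node, bin $z$ corresponds to the vertex $za$. The route of $(s,t)$ consists of the nodes $(\uparrow,s_{>i})$ and $(\downarrow,t_{>i})$ for $1\le i\le k$, where $s_{>i}$ denotes the last $k-i$ bits of $s$.

Exactly $2^i$ vertices end in a given string of length $k-i$, so $\omega$ is feasible. The single nodes form a $(2k,1)$-cover. Take $h$ from Lemma \ref{lem:prefix} with $\eps=1/(4k)$. It has $2^{O(\log^2k)}$ seeds, and Lemma \ref{lem:alloc} gives an allocation of maximum load at most $4$.

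If a walk crosses an edge in direction $i$ during its first half, then its $\uparrow$-bin of level $i$ corresponds to an endpoint of that edge. The same holds for the second half and the $\downarrow$-bin of level $i$. The flow on an edge is therefore at most the total load of four bins, which is at most $16$. \qed

\section{The Second Scheme: Model}

We now let $G$ be arbitrary and fix the clusters of Theorem \ref{thm:hhr}. We build a rooted tree $T$ of nodes and place its bins at vertices of $G$.

\paragraph{The tree.} For a cluster $S\ne V$, put $b(S)=\lceil\log|\partial S|\rceil$. For a non-singleton cluster $S$ with children $S_1,\dots,S_r$, put
\[
k(S)=\Big\lceil\log\sum_{j=1}^r2^{b(S_j)}\Big\rceil=O(\log n).
\]
By Kraft's inequality, we can choose binary words $a_1,\dots,a_r$, none a prefix of another, with $|a_j|=k(S)-b(S_j)$. The \emph{block} of $S$ is the binary tree of all prefixes of these words. The prefix $a$ has level $k(S)-|a|$. The leaf $a_j$ has level $b(S_j)$, and we say that it \emph{represents} $S_j$.

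If $S\ne V$, then $k(S)\ge b(S)$, because $|\partial S|\le\sum_j|\partial S_j|$. Join the root of the block of $S$ to the node representing $S$ by a path, called the \emph{stem} of $S$. Its interior nodes have levels $k(S)-1,\dots,b(S)+1$. It is a single edge if $k(S)\le b(S)+1$. We say that $S$ \emph{owns} the nodes of its block and the interior nodes of its stem.

The resulting tree $T$ has $O(n\log n)$ nodes, depth $O(\log^2n)$ and maximum degree at most $3$. Adjacent levels differ by at most $1$, and the leaves of $T$ represent the singletons.

\paragraph{Placing the bins.} The \emph{slots} of $S$ are the words of length $k(S)$. There are $2^{b(S_j)}<2|\partial S_j|$ slots beginning with $a_j$. Assign them to the edges of $\partial S_j$, at most two per edge, and place each at the endpoint of its edge that lies in $S_j$. By the choice of $k(S)$, this places more than half of the slots. Match each remaining slot to a distinct placed slot, and put it at the same vertex.

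The bin $(a,z)$ of the block of $S$ is placed at the vertex of slot $az$. A bin $(u,z)$ of an interior node of the stem is placed at the vertex of slot $z0\cdots0$. Thus all bins of nodes owned by $S$ lie in $S$, and so do the bins of the node representing $S$.

\paragraph{The paths.} Two bins $(u,z)$ and $(u',z')$ form a \emph{link} if $u$ and $u'$ are adjacent in $T$ and one of $z,z'$ is a prefix of the other. Each link is realized by a fixed path of $G$ between the locations of its bins. These paths are chosen in Lemma \ref{lem:embed} below.

The keys are the triples $(s,t,c)$ with $s\ne t$ and $1\le c\le|E|$. We choose $N=\Theta(\log n)$ large enough to encode the keys and to bound all levels. The route of $(s,t,c)$ is the path in $T$ between the leaves representing $\{s\}$ and $\{t\}$. Under any seed, consecutive bins occupied by this key form links. The first bin lies at $s$ and the last at $t$, so each key and seed determine an $s$--$t$ path in $G$.

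Let $h$ have $D$ seeds. We define two path systems.
\begin{itemize}
\item $\mathcal P$ gives the pair $(s,t)$ the paths of the key $(s,t,1)$. It is $D$-sparse.
\item $\mathcal P^+$ gives it the paths of the keys $(s,t,c)$ with $c\le\lceil\cut(s,t)/D\rceil$. It is $(D+\cut)$-sparse.
\end{itemize}

\section{The Second Scheme: Main Results}

\begin{thm}\label{thm:second}
For some $\alpha=(\log n)^{O(\log\log n)}$, a deterministic polynomial-time algorithm computes, for every graph $G$,
\begin{enumerate}[(a)]
\item an $\alpha$-sparse path system that is $O(\log^4n\log\log n)$-competitive on $\bits$-demands, and
\item an $(\alpha+\cut)$-sparse path system that is $(\log n)^{O(1)}$-competitive on all demands.
\end{enumerate}
\end{thm}

The links do not depend on the demand, so we can route them once by linear programming and rounding. Everything that depends on the demand is then handled by Lemma \ref{lem:alloc}.

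\subsection{Preliminary Results}

Write $\rho=\log^4n\log\log n$.

\begin{lemma}\label{lem:embed}
Paths for all the links can be found in deterministic polynomial time so that each edge of $G$ lies on $O(\rho)$ of them.
\end{lemma}

\begin{proof}
Fix a cluster $C$. We count the links that have exactly one bin in $C$.

Let $S\supsetneq C$ be a cluster, and let $S_j$ be its child containing $C$. An edge of $\partial S_j$ with an endpoint in $C$ belongs to $\partial C$. Hence at most $4|\partial C|$ slots of $S$ lie in $C$. Each slot carries at most one block bin and one stem bin of each level. There are $O(\log n)$ levels and $O(\log n)$ choices of $S$. Therefore $C$ contains $O(|\partial C|\log^2n)$ bins of nodes owned by clusters that properly contain $C$.

Every link lies over an edge of the block or the stem of some cluster $S$. Both of its bins lie in $S$, and both of its nodes are owned by $S$ or by the parent of $S$. If exactly one of the two bins lies in $C$, then $C\subsetneq S$ by laminarity, so that bin was counted above. Each bin belongs to at most $6$ links. Thus $C$ separates $O(|\partial C|\log^2n)$ links.

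By Theorem \ref{thm:hhr}, the demand with one unit for each link has a fractional routing of congestion $O(\rho)$. We find one by linear programming and apply Theorem \ref{thm:round}. A link whose two bins lie at the same vertex receives the empty path.
\end{proof}

\begin{lemma}\label{lem:transfer}
Suppose that the routes in $T$ have a $(\kappa,\nu)$-cover. Let $h$ be $(A,\Gamma,1/(2\kappa))$-balanced with $D$ seeds, where $1\le A\le D$ and $\Gamma\ge1$. Then $\mathcal P$ is $O(\nu\Gamma\rho)$-competitive on $\bits$-demands, and $\mathcal P^+$ is $O(\nu\Gamma\rho D/A)$-competitive on all demands.
\end{lemma}

\begin{proof}
Suppose first that $\opt(f)\le1$, and that $\omega$ divides each $f(s,t)$ among keys of the form $(s,t,c)$. We check that $\omega$ is feasible.

If the route of $(s,t,c)$ contains the node $a$ of the block of $S$, then $s$ and $t$ are separated by a child $S_j$ whose word $a_j$ extends $a$. By \eqref{eq:cut} and Kraft's inequality, the weight through $a$ is at most
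\[
\sum_{j:\,a_j\text{ extends }a}2^{b(S_j)}\le2^{k(S)-|a|}.
\]
If the route contains an interior node $u$ of the stem of $S$, then $S$ separates $s$ and $t$. The weight through $u$ is therefore at most $|\partial S|\le2^{i(u)}$. So $\omega$ is feasible.

The flow over a link is at most the load of either of its bins. By Lemma \ref{lem:embed}, an allocation of maximum load $x$ thus gives a routing in $G$ of congestion $O(\rho x)$.

Now let $f$ be a nonzero $\bits$-demand and put $c^*=\max\{1,\opt(f)\}$. This is at most the integral optimum. Give the key $(s,t,1)$ the weight $f(s,t)/c^*\le1$. Lemma \ref{lem:alloc} yields a fractional routing of $f$ on $\mathcal P$ with congestion $O(\nu\Gamma\rho c^*)$. Theorem \ref{thm:round} makes it integral within the same bound.

Finally, let $f$ be any nonzero demand, scaled so that $\opt(f)=1$. Divide $f(s,t)$ equally among the $\lceil\cut(s,t)/D\rceil$ keys that $\mathcal P^+$ uses for this pair. By \eqref{eq:cut}, each key has weight at most $D$. The function $h$ is $(D,\Gamma D/A,1/(2\kappa))$-balanced, so Lemma \ref{lem:alloc} gives the second claim.
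\end{proof}

\subsection{Proof of the Main Theorem}

Since $T$ has depth $O(\log^2n)$, the single nodes form a $(\kappa,1)$-cover with $\kappa=O(\log^2n)$. Take $h$ from Lemma \ref{lem:prefix} with $\eps=1/(2\kappa)$. As $N=O(\log n)$, we have
\[
\Gamma=2,\qquad\log D=O((\log\log n)^2),\qquad D/A=(\log n)^{O(1)}.
\]
Lemma \ref{lem:transfer} now gives (a) and (b) with $\alpha=D$. The numbers of bins, keys and seeds are polynomial in $n$, so the whole construction takes polynomial time. \qed

\section{The Third Scheme: Model}

The third scheme keeps the tree $T$, the links, and the definitions of $\mathcal P$ and $\mathcal P^+$. The only change is the hash function, which now has a constant number of seeds. Its output is a concatenation of a constant number of strings, each produced by a condenser with its own constant-length seed.

\section{The Third Scheme: Main Results}

\begin{thm}\label{thm:third}
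For every constant $\theta>0$ there are a constant $\alpha$ and a deterministic polynomial-time algorithm that computes, for every graph $G$,
\begin{enumerate}[(a)]
\item an $\alpha$-sparse path system that is $O(n^\theta)$-competitive on $\bits$-demands, and
\item an $(\alpha+\cut)$-sparse path system that is $O(n^\theta)$-competitive on all demands.
\end{enumerate}
The constants depend only on $\theta$ and on the exponent in $|E|\le n^{O(1)}$.
\end{thm}

With a constant number of seeds our hash function has constant error $\eps$, so we cannot afford an error at each of the $O(\log^2n)$ nodes of a route. We use longer segments instead, so that every route is covered by a constant number of them.

\subsection{Preliminary Results}

We need a condenser with a constant-length seed. Condensers of this kind go back to Raz \cite{Raz} and Barak et al.\ \cite{BKSSW}. In the Appendix we derive the following form from Theorems \ref{thm:somewhere} and \ref{thm:merger}.

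\begin{lemma}\label{lem:condenser}
Fix $0<\gamma\le1/20$. For large $N$ there is an explicit $C:\bits^N\times\bits^{d_0}\to\bits^b$, with $d_0=O(1)$ and $\Omega(N)\le b\le2\gamma N$, such that every $X$ of min-entropy at least $\gamma N$ satisfies
\[
\Ent(C(X,Y)\mid Y)\ge(1-6\gamma)b .
\]
\end{lemma}

\begin{lemma}\label{lem:constant}
Fix $\eps,\delta\in(0,1)$. For large $N$ there is an explicit $(1,2^{\delta N+1},\eps)$-balanced function whose number of seeds is bounded in terms of $\eps$ and $\delta$ only.
\end{lemma}

\begin{proof}
Take $C$ from Lemma \ref{lem:condenser} with $\gamma=\eps\delta/20$, and let $R=\lceil N/b\rceil=O(1)$. For $y=(y_1,\dots,y_R)$, let $h(x,y)$ consist of the first $N$ bits of $(C(x,y_1),\dots,C(x,y_R))$.

Let $X$ have min-entropy at least $j$. Put $W_r=C(X,Y_r)$ and $t=\max\{0,\lfloor(j-2\gamma N)/b\rfloor\}$, so that $j-4\gamma N\le tb\le j$. Fix $r\le t$, and condition on $W_1,\dots,W_{r-1}$ and their seeds. By (F1), except with probability $2^{-\gamma N}$, the min-entropy of $X$ is at least $j-(r-1)b-\gamma N\ge\gamma N$. For large $N$, Lemma \ref{lem:condenser} therefore gives
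\[
\Ent(W_r\mid W_1,\dots,W_{r-1},Y_1,\dots,Y_r)\ge(1-7\gamma)b .
\]
By the chain rule,
\[
\Ent(h(X,Y)_{\le j})\ge(1-7\gamma)tb\ge j-11\gamma N .
\]

Let $B\subseteq\bits^j$ and $\tau=\Pr[h(X,Y)_{\le j}\in B]$. If $|B|\le2^{j-\delta N}$, then conditioning on membership in $B$ gives $\Ent(h(X,Y)_{\le j})\le1+j-\tau\delta N$. Hence $\tau\le12\gamma/\delta\le\eps$ for large $N$. If $|B|>2^{j-\delta N}$, then $\tau\le1<2^{\delta N-j}|B|$. In both cases \eqref{eq:crit} holds with $A=1$ and $\Gamma=2^{\delta N+1}$, so Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $T$ have $|T|$ nodes and depth $\Lambda$. For every $K>1$, the routes have a $(\kappa,\nu)$-cover with
\[
\kappa=2\lfloor\log_K|T|\rfloor+2,\qquad\nu\le K(\Lambda+1)^2 .
\]
\end{lemma}

\begin{proof}
Let $T_u$ be the subtree rooted at $u$, and define the \emph{class} of $u$ to be $\lfloor\log_K|T_u|\rfloor$. The segments are the ancestor-to-descendant paths, including single nodes, whose nodes all have the same class. Classes are nondecreasing towards the root, and a route is a union of two ancestor-to-descendant paths. This gives the value of $\kappa$.

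Let $u$ have class $c$. The nodes of class $c$ in $T_u$ form a tree rooted at $u$. The leaves of this tree have disjoint subtrees in $T$, each of size at least $K^c$. Since $|T_u|<K^{c+1}$, there are fewer than $K$ such leaves, and hence at most $K(\Lambda+1)$ nodes of class $c$ in $T_u$. A segment through $u$ has one of these nodes as its lower end, and one of at most $\Lambda+1$ nodes as its upper end.
\end{proof}

\subsection{Proof of the Main Theorem}

We may assume that $n$ is large, since for bounded $n$ any one path per pair has a bounded ratio. Then $|T|\le n^2$. Lemma \ref{lem:cover} with $K=n^{\theta/3}$ gives a $(\kappa,\nu)$-cover with
\[
\kappa=2\lceil6/\theta\rceil+2,\qquad\nu=O(n^{\theta/3}\log^4n).
\]
Since $N=\Theta(\log n)$, there is a constant $\delta\in(0,1)$ with $2^{\delta N}\le n^{\theta/3}$. Take $h$ from Lemma \ref{lem:constant} with this $\delta$ and with $\eps=1/(2\kappa)$. It has $D=O(1)$ seeds, $A=1$ and $\Gamma\le2n^{\theta/3}$. By Lemma \ref{lem:transfer}, both $\mathcal P$ and $\mathcal P^+$ have ratio $n^{2\theta/3}(\log n)^{O(1)}=O(n^\theta)$. \qed

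\section{Discussion}

Our schemes rely on strong tools from pseudorandomness. The following observation shows that any solution must construct an object of a similar kind, namely a highly unbalanced expander. It uses a graph of the type that underlies the lower bounds in \cite{ZHR}.

\begin{observation}
Let $G$ consist of two hubs, $M$ middle vertices adjacent to both hubs, vertices $s_1,\dots,s_r$ adjacent to the first hub, and vertices $t_1,\dots,t_r$ adjacent to the second. Consider an $\alpha$-sparse path system that is $\beta$-competitive on $\bits$-demands. It yields a bipartite graph with $r$ left vertices, $M$ right vertices and left degree at most $\alpha$, in which every set of $x\le M$ left vertices has at least $x/\beta$ neighbors.
\end{observation}

\begin{proof}
Every $s_i$--$t_i$ path uses exactly one middle vertex. Join $i$ to the middle vertices used by the candidate paths of $(s_i,t_i)$. Any $x\le M$ of these pairs can be routed integrally in $G$ with congestion $1$. They can therefore be routed on their candidate paths with congestion at most $\beta$, which requires at least $x/\beta$ middle vertices.
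\end{proof}

The gap between Theorem \ref{thm:second} and polylogarithmic sparsity comes entirely from the $O(\log N)$ independent seeds in Lemma \ref{lem:prefix}. Suppose that \eqref{eq:prefix} could be achieved explicitly with both the seed length and the loss $L$ equal to $O(\log(N/\eps))$. Then our proofs would give polylogarithmic sparsity in Theorems \ref{thm:first} and \ref{thm:second} with no other change. We know of no explicit extractor with these parameters, even without the prefix requirement.

\section{Conclusion}

We gave three deterministic constructions of sparse semi-oblivious routings. On every undirected graph, a constant number of paths achieves any polynomial competitive ratio, and $(\log n)^{O(\log\log n)}$ paths achieve a polylogarithmic one. On the hypercube, the latter number of paths routes every permutation fractionally with constant congestion.

Three questions remain. The first is whether the sparsity in Theorem \ref{thm:second} can be made polylogarithmic. The second is whether the constant in Theorem \ref{thm:third} can be reduced to the $O(1/\theta)$ achieved by random sampling. The third concerns completion time. On general graphs our schemes control congestion only, whereas the randomized constructions of \cite{ZHR} can also control the lengths of the paths.

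\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:fraction}]
We cut the output of the condenser of \cite{GUV} into pieces of doubling length, and apply block-source extraction \cite{NZ} with one common seed.

Let $\sigma=\lceil(c_0+2)\log(N/\eta)\rceil$, $q=2^{5\sigma}$ and $\lambda=2^{4\sigma}$. View $x\in\bits^N$ as a polynomial over $\F_q$ of degree less than $N$. The seed is a pair $(y',y'')$, where $y'\in\F_q$ and $y''$ has $\lceil c_0\log(N/\eta)\rceil$ bits. Let $Z_j=Z_j(x,y')$ be as in Theorem \ref{thm:guv}(a). These symbols are computable in deterministic polynomial time, since the field has characteristic $2$ \cite{GUV}.

For each $M=2,4,8,\dots$ with $4M\sigma\le N$, put
\[
F_M=\mathrm{Ext}_M\big((Z_{M/2+1},\dots,Z_M),\,y''\big)\in\bits^{M\sigma/2}.
\]
Here $\mathrm{Ext}_M$ is the extractor of Theorem \ref{thm:guv}(b) for input length $5M\sigma/2\le N$, min-entropy $M\sigma$ and error $\eta$. It reads as many bits of $y''$ as it needs. Let $F$ be the concatenation $F_2F_4F_8\cdots$, padded with zeros to length $N$.

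We claim that if $X$ has min-entropy at least $4M\sigma$, then
\begin{equation}\label{eq:block}
(Y',Y'',Z_1,\dots,Z_{M/2},F_M)\text{ is $4\eta$-close to }(Y',Y'',Z_1,\dots,Z_{M/2},U),
\end{equation}
where $U$ is an independent uniform string. The claim is preserved under mixtures. By (F2), we may therefore assume that $X$ is uniform on a set of size $\lambda^M$.

Let $v_y$ be the number of values taken by $(Z_1,\dots,Z_M)$ when $Y'=y$. Since $(N-1)(\lambda-1)M\le N^2\lambda\le\eta q$, Theorem \ref{thm:guv}(a) gives $\E\,v_{Y'}\ge(1-\eta)\lambda^M$. Given $Y'=y$, each of the $v_y$ values has probability at least $\lambda^{-M}$. So the conditional law is $(1-v_y\lambda^{-M})$-close to the uniform law on some set of $\lambda^M$ strings. Replace it by that uniform law for every $y$. This changes each of the two distributions in \eqref{eq:block} by at most $\eta$.

After the replacement, condition on $Y'$ and on the first $M/2$ symbols, which have $5M\sigma/2$ bits. By (F1), except with probability $\eta$, the other $M/2$ symbols have min-entropy at least
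\[
4M\sigma-\tfrac52M\sigma-\log(1/\eta)\ge M\sigma .
\]
The extractor adds a further error of $\eta$. This proves \eqref{eq:block}.

Now let $t\ge1$, the case $t=0$ being trivial, and let $X$ have min-entropy at least $8t+8\sigma$. Let $M$ be the least power of two with $(M-1)\sigma\ge t$. Then $4M\sigma<8t+8\sigma\le N$. So $F_M$ is defined, and \eqref{eq:block} holds for $M,M/2,\dots,2$. The string $F_2\cdots F_{M/2}$ is a function of $Y''$ and $Z_1,\dots,Z_{M/2}$. We may therefore replace $F_M,F_{M/2},\dots,F_2$ in turn by independent uniform strings, at a total cost of at most $4\eta\log N$. These strings have $(M-1)\sigma\ge t$ bits in total, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:condenser}]
Let $Z_1(x),\dots,Z_r(x)$ be the blocks given by Theorem \ref{thm:somewhere}. Choose a constant $d_0$ with $q=2^{d_0}\ge(2r/\gamma)^{1/\gamma}$. Truncate the blocks to length $b=d_0\lfloor b'/d_0\rfloor$ and view them as vectors over $\F_q$. For large $N$, a block that had min-entropy at least $(1-\gamma)b'$ now has min-entropy at least $b-\gamma b'\ge(1-2\gamma)b$. With $c_1,\dots,c_r$ as in Theorem \ref{thm:merger}, define
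\[
C(x,y)=\sum_{j=1}^rc_j(y)Z_j(x).
\]

First consider any random tuple $(Z_1',\dots,Z_r')$ in which some $Z_i'$ has min-entropy at least $(1-2\gamma)b$. Put $K=\lceil2^{2\gamma b}/\gamma^2\rceil$. Choose a list of $K$ independent uniform vectors, and let $W$ be a uniformly random entry of the list, independent of the tuple. On average over the list, the collision probability of $Z_i'+W$ is at most
\[
2^{-b}+2^{-(1-2\gamma)b}/K\le(1+\gamma^2)\,2^{-b}.
\]
Fix a list that attains this bound; it is used only in the analysis. By the Cauchy--Schwarz inequality, $Z_i'+W$ is $\gamma$-close to uniform. Hence $(Z_1'+W,\dots,Z_r'+W)$ is $\gamma$-close to a tuple whose $i$-th entry is uniform.

Put $C'=\sum_jc_j(Y)Z_j'$. The Lagrange basis polynomials sum to $1$, so $C'+W=\sum_jc_j(Y)(Z_j'+W)$. By Theorem \ref{thm:merger}, $C'+W$ is $2\gamma$-close to having min-entropy at least $(1-\gamma)b$. Using (F3),
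\[
\Ent(C')\ge\Ent(C'+W)-\Ent(W)\ge(1-3\gamma)b-1-\log K\ge(1-5\gamma)b-O(1).
\]

By concavity of entropy, the same bound holds for mixtures of such tuples. If $X$ has min-entropy at least $\gamma N$, then Theorem \ref{thm:somewhere} and (F3) give $\Ent(C(X,Y))\ge(1-5\gamma)b-O(1)$. Conditioning on $Y$ costs at most $d_0=O(1)$ bits. Since $b=\Omega(N)$, we obtain $\Ent(C(X,Y)\mid Y)\ge(1-6\gamma)b$ for large $N$.

Finally, take $X$ uniform on a set of size $2^{\lceil\gamma N\rceil}$. Then $(1-6\gamma)b\le\Ent(X)\le\gamma N+1$, so $b\le2\gamma N$ for large $N$.
\end{proof}

\end{document}
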